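\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathscr D}
\newcommand{\A}{\mathbb A}
\newcommand{\M}{\mathbb M}
\newcommand{\K}{\mathsf K}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\inpro}[2]{\left\langle#1,#2\right\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Regularity and uniqueness for the full LLB equation]{The full Landau--Lifshitz--Bloch equation in three dimensions: Global regularity, critical uniqueness, and non-uniqueness}
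\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Garanin's mean-field Landau--Lifshitz--Bloch equation, with exchange, anisotropy, and stray field, in a smooth bounded three-dimensional domain. Soenjaya recently constructed global weak solutions for all $H^1$ data with $|m_0|\le1$, and global strong solutions near stable equilibria. We prove that every weak solution is smooth up to the boundary for all positive times and leaves saturation at the optimal rate $1-|m|^2\ge c\min\{1,t\}$, with bounds independent of the datum. In particular, strong solutions of any size are global. For data separated from saturation, we determine the Sobolev threshold for uniqueness: it holds for all data in $W^{1,p}$ if and only if $p\ge3$. Below the threshold, for every choice of the physical parameters, we exhibit a finite-energy datum, smooth away from one point, from which a continuum of global solutions emanates. All of them obey the energy identity. We also prove uniqueness for $H^3$ data which may be saturated.
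\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a ferromagnet heated towards its Curie point, the length of the magnetisation relaxes along with its direction. Garanin~\cite{Gar97} described this regime by an equation for the thermal average $m$ of classical unit spins, so that $|m|\le1$. Before any expansion about equilibrium, his Landau--Lifshitz--Bloch (LLB) equation in a bounded domain $\D\subset\R^3$ reads
\begin{subequations}\label{equ:LLB}
\begin{align}
&\partial_tm=\gamma m\times H(m)+\M(m)H(m)-2\theta m&&\text{in }(0,\infty)\times\D,\\
&H(m)=\alpha\Delta m+\mathsf Bm+H_{\mathrm d}[m]&&\text{in }(0,\infty)\times\D,\\
&\partial_\nu m=0&&\text{on }(0,\infty)\times\partial\D,\\
&m(0)=m_0&&\text{in }\D.
\end{align}
\end{subequations}
Here $\gamma\in\R$, $\alpha>0$, and the temperature $\theta>0$ are constants. The symmetric matrix $\mathsf B$ collects molecular exchange and anisotropy, and $H_{\mathrm d}[m]=-\nabla\Delta^{-1}\operatorname{div}(m\mathbf 1_\D)$ is the stray field. With the Langevin function $\mathcal L(\xi)=\coth\xi-1/\xi$, the mobility is
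\[
\M(m)=\bigl(1-q(|m|)\bigr)\Bigl(I-\frac{m\otimes m}{|m|^2}\Bigr)+2q(|m|)\frac{m\otimes m}{|m|^2},\qquad q(s)=\frac{s}{\mathcal L^{-1}(s)}.
\]
Since $q(1)=0$, this strongly coupled quasilinear system degenerates at saturation, $|m|=1$.

The analysis of \eqref{equ:LLB} was begun by Soenjaya~\cite{Soe26}. For each $m_0\in H^1(\D)$ with $|m_0|\le1$, Theorem~3.2 of that paper provides a global weak solution. This solution is separated from saturation at positive times and satisfies $\|(1-|m(t)|^2)^{-1}\|_{L^p}\le C_p(1+t^{-1})$ for finite $p$. Neither its smoothness nor its uniqueness is settled there. Strong solutions are shown to be global in dimensions one and two, but in dimension three only near stable equilibria~\cite[Section~5]{Soe26}. Even for the simpler reduced equation
\begin{equation}\label{equ:reduced}
\partial_tm=\kappa_1\Delta m+\gamma m\times\Delta m-\kappa_2(1+\mu|m|^2)m,\qquad\kappa_1,\kappa_2,\mu>0,
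\end{equation}
the three-dimensional results on strong solutions known to us are local in time or need a further condition such as smallness~\cite{LST,PW,Soe26b}. The obstacle is that the $H^1$ estimate is supercritical in dimension three.

We show that singularities nevertheless never form. The function $|m|^2$ solves a scalar equation which dissipates $|\nabla m|^2$. The weak Harnack inequality then produces, at every point, a scale at which the normalised energy is small. This way of passing from partial regularity, as in Giaquinta and Struwe~\cite{GS82}, to full regularity goes back to work on other systems by Caffarelli~\cite{Caf82}, Wiegner~\cite{Wie92}, and Trokhimtchouk~\cite{Tro10}. The scalar equation was already used in~\cite{Soe26} to prove separation. We sharpen that result by De Giorgi iteration, a tool used for the same purpose in Cahn--Hilliard theory~\cite{GGG23}.

It is then natural to ask whether \eqref{equ:LLB} is well posed for all $H^1$ data. The answer is negative. We follow the scenario of Jia and \v Sver\'ak~\cite{JS15}, in which an unstable self-similar solution gives several solutions with one datum. It was carried out for the forced Navier--Stokes equations by Albritton, Bru\'e, and Colombo~\cite{ABC22}, who also localised it to bounded domains~\cite{ABC23}. Related results concern the harmonic map flow~\cite{GGM}, supercritical heat equations~\cite{GHLL}, and the complex Ginzburg--Landau equation~\cite{DS26}. The main task is to find an unstable solution. Ours is a collinear domain wall, across which $m$ passes through zero. Near saturation such a wall is unstable to rotation of $m$, as in the transition from Ising to Bloch walls described by Bulaevskii and Ginzburg~\cite{BG64}. The proof needs no external force and no numerical computation.

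Our results, valid for all values of the parameters, are the following.
\begin{enumerate}
\item Every weak solution satisfies the optimal bound $1-|m|^2\ge c\min\{1,t\}$ and is smooth for $t>0$, with estimates independent of $m_0$; see Theorem~\ref{thm:regularity}.
\item Uniqueness holds for separated data in $W^{1,3}$, and for $H^3$ data which may be saturated; see Theorem~\ref{thm:uniqueness}.
\item Three-dimensional strong solutions are global without any smallness assumption; see Corollary~\ref{cor:global}, and Remark~\ref{rem:reduced} for \eqref{equ:reduced}.
\item Uniqueness fails for a separated datum which lies in $W^{1,p}$ for all $p<3$ and in $H^s$ for all $s<3/2$; see Theorem~\ref{thm:nonuniqueness}.
\end{enumerate}
Since $H^{3/2}\subset W^{1,3}$, the thresholds $p=3$ and $s=3/2$ are exact for separated data. We do not decide uniqueness for data in $W^{1,3}$ which reach saturation and lie outside the $H^3$ class of Theorem~\ref{thm:uniqueness}.

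\section{The model and its weak solutions}

Throughout, $\D$ is bounded and connected, with $C^\infty$ boundary. The stray field commutes with dilations, so we may assume $\alpha=1$. We set
\[
\A(\xi)z=\M(\xi)z+\gamma\xi\times z,\qquad\K m=\mathsf Bm+H_{\mathrm d}[m],\qquad\mathcal F(m)=\A(m)\K m-2\theta m.
\]
The equation becomes
\begin{equation}\label{equ:main}
\partial_tm=\A(m)H(m)-2\theta m=\A(m)\Delta m+\mathcal F(m).
\end{equation}
The properties of the coefficients and the linear theory that we use are recalled in Appendix~\ref{sec:appendix}. In particular,
\begin{equation}\label{equ:F bound}
\|\K m\|_{L^p(\D)}+\|\mathcal F(m)\|_{L^p(\D)}\le C_p\qquad\text{if }|m|\le1,\ p<\infty.
\end{equation}

We write $\|\cdot\|$ and $\inpro{\cdot}{\cdot}$ for the norm and inner product of $L^2$ in the space variable. For $s>3/2$, $H^s_n$ is the subspace of $H^s(\D)$ on which $\partial_\nu u=0$. The space $W^{2,1}_p$ consists of functions with $u,\nabla u,D^2u,\partial_tu\in L^p$, and $Q_r=(-r^2,0)\times B_r$. A datum is \emph{separated} if $\|m_0\|_{L^\infty}<1$.

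\begin{definition}\label{def:weak}
Let $m_0\in H^1(\D)$ with $|m_0|\le1$. A \emph{weak solution} on $[0,T]$ is a function $m\in H^1(0,T;L^2)\cap L^\infty(0,T;H^1)$ with $|m|\le1$ and $m(0)=m_0$, such that
\[
m\in L^2(\tau,T;H^2_n),\qquad(1-|m|^2)^{-1}\in L^2((\tau,T)\times\D)\qquad\text{for all }\tau\in(0,T),
\]
and \eqref{equ:main} holds almost everywhere. It is \emph{global} if this is true for every $T$.
\end{definition}

This is equivalent to \cite[Definition~3.1]{Soe26}, because $q(s)\simeq1-s^2$. We take the following existence results from that paper.

\begin{theorem}[{\cite[Theorems~3.2 and~5.1]{Soe26}}]\label{thm:known}\leavevmode
\begin{enumerate}[(i)]
\item Each $m_0\in H^1(\D)$ with $|m_0|\le1$ admits a global weak solution in $C([0,\infty);H^1)$.
\item If $s\in(3/2,2]$ and $m_0\in H^s_n$ is separated, there is a unique maximal strong solution. For every $T<T_{\max}$ it is uniformly separated on $[0,T]$ and belongs to
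\[
C([0,T];H^s_n)\cap H^1(0,T;H^{s-1})\cap L^2(0,T;H^{s+1}_n).
\]
\end{enumerate}
\end{theorem}

The free energy is
\[
\mathcal E_\theta(m)=\frac12\|\nabla m\|^2-\frac12\inpro{\K m}{m}+\theta\int_\D\int_0^{|m|}\mathcal L^{-1}(s)\dd s\dd x.
\]
With $h=H(m)-\theta m/q(|m|)$, equation \eqref{equ:main} reads $\partial_tm=\A(m)h$. Smooth solutions with $|m|<1$ therefore satisfy
\begin{equation}\label{equ:energy}
\mathcal E_\theta(m(t))+\int_s^t\inpro{\M(m)h}{h}\dd t'=\mathcal E_\theta(m(s)).
\end{equation}

\section{Sharp separation and global regularity}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:regularity}
Let $m$ be any weak solution on $[0,T]$, and let $\delta_0=1-\|m_0\|_{L^\infty}^2$.
\begin{enumerate}[(i)]
\item We have $1-|m(t,x)|^2\ge c_0\min\{1,\delta_0+t\}$ on $(0,T]\times\D$.
\item We have $m\in C^\infty((0,T]\times\overline\D)$, and $\|m\|_{C^k([\tau,T]\times\overline\D)}\le C_{k,\tau}$ for all $k\in\mathbb N$ and $\tau\in(0,T)$.
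\end{enumerate}
The constants $c_0>0$ and $C_{k,\tau}$ do not depend on $m_0$, $m$, or $T$.
\end{theorem}

\subsection{Separation at a linear rate}

Put $v=1-|m|^2$ and $\beta(s)=2q(\sqrt{1-s})$. The function $\beta$ is increasing, $\beta\le1$, and $\beta(s)\simeq s$. If $\partial_tm=\A(m)\Delta m+f$, then \eqref{equ:A radial} gives
\begin{equation}\label{equ:scalar}
\partial_tv=\beta(v)\bigl(\Delta v+2|\nabla m|^2\bigr)-2m\cdot f.
\end{equation}
For $f=\mathcal F(m)$ we have $-2m\cdot f=4\theta(1-v)-\beta(v)\Gamma$, where $\Gamma=2m\cdot\K m$.

\begin{proof}[Proof of Theorem~\ref{thm:regularity}(i)]
Fix $0\le\tau<t_1\le T$ and $\delta\ge0$, and let $k(t)=\delta+\theta(t-\tau)$. Assume $\bar k:=k(t_1)\le k_*$, where $k_*\le\min\{1/2,\theta\}$ will be chosen below. In particular, $t_1-\tau\le1$. For $l\ge0$ define
\[
w_l=(k-l-v)_+,\qquad\Psi_l=\int_v^1\frac{(k-l-s)_+}{\beta(s)}\dd s.
\]
The monotonicity of $\beta$ gives
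\[
\frac12w_l^2\le\Psi_l\le\Psi_0\le\frac{w_0^2}{\beta(v)},\qquad\partial_t\Psi_l\le\frac{w_l}{\beta(v)}(\theta-\partial_tv).
\]
The chain rule is legitimate at positive times because $\partial_tv$ and $1/\beta(v)$ are square integrable there: replace $\beta$ by $\beta+\epsilon$ and let $\epsilon\to0$.

Where $w_l>0$, we have $v<\bar k\le1/2$ and hence $\theta-4\theta(1-v)\le-\theta$. Inserting \eqref{equ:scalar} and integrating by parts, we find
\begin{equation}\label{equ:level}
\ddt\int_\D\Psi_l\dd x+\|\nabla w_l\|^2\le\int_\D\Gamma_*w_l\dd x,\qquad\Gamma_*:=\Bigl(\Gamma-\frac\theta{\beta(\bar k)}\Bigr)_+\le C\bar k^2|\Gamma|^3.
\end{equation}
By \eqref{equ:F bound}, the norm of $\Gamma_*$ in $L^5((\tau,t_1)\times\D)$ is at most $C\bar k^2$.

Suppose that
\begin{equation}\label{equ:start}
\lim_{t\downarrow\tau}\int_\D\Psi_0(t)\dd x=0.
\end{equation}
Let $A_l=\{w_l>0\}\subset(\tau,t_1)\times\D$. The parabolic Sobolev inequality, \eqref{equ:level}, and H\"older's inequality yield the space-time estimate
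\[
\|w_l\|_{L^{10/3}}^2\le C\bar k^2\|w_l\|_{L^{10/3}}|A_l|^{1/2}.
\]
Consequently,
\[
|A_{l'}|\le\Bigl(\frac{C\bar k^2}{l'-l}\Bigr)^{10/3}|A_l|^{5/3}\qquad\text{for }l'>l\ge0.
\]
By Stampacchia's iteration lemma, $|A_l|=0$ for $l=C_1\bar k^2$, where $C_1$ depends only on $\D$ and the parameters. We choose $k_*\le1/(2C_1)$. Since $v$ is continuous in time with values in $L^2$, we conclude that $v(t_1)\ge\bar k/2$.

We apply this conclusion twice. First take $\delta=0$ and $t_1-\tau=\min\{t_1/2,k_*/\theta\}$. Then $\tau>0$ and $\Psi_0(\tau)=0$, so \eqref{equ:start} holds. We obtain $v(t)\ge c\min\{1,t\}$ for all $t>0$.

Next take $\tau=0$, $\delta=\min\{\delta_0,k_*/2\}$, and $t_1\le k_*/(2\theta)$. Then $w_0(t)\le\theta t+|v(t)-v(0)|$, and the bound just proved gives
\[
\int_\D\Psi_0(t)\dd x\le\frac Ct\|w_0(t)\|^2\le Ct+C\int_0^t\|\partial_tv\|^2\dd s\to0\qquad\text{as }t\downarrow0.
\]
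Thus $v(t_1)\ge(\delta+\theta t_1)/2$. The two bounds together prove (i).
\end{proof}

\begin{remark}
The rate is optimal. Testing \eqref{equ:main} with $-\Delta m$ shows that $D=\inpro{\M(m)\Delta m}{\Delta m}$ is integrable on $(0,T)$. The function $y=\int_\D v\dd x$ satisfies $y'\le C(yD)^{1/2}+C$. Hence $y(t)\le Ct$ whenever $|m_0|=1$ almost everywhere.
\end{remark}

\subsection{A local regularity estimate}

To include boundary points, we allow a Lipschitz metric $g$, with Laplace--Beltrami operator $\Delta_g$.

\begin{proposition}\label{prop:local}
Let $\rho<1$, $M\ge1$, and $p\in[5,\infty)$. Let $g$ be an $M$-Lipschitz metric on $B_2$ with $M^{-1}I\le g\le MI$. Suppose that $m\in W^{2,1}_2(Q_2)$ satisfies
\[
\partial_tm=\A(m)\Delta_gm+f,\qquad|m|\le\rho,\qquad\|f\|_{L^p(Q_2)}\le M.
\]
Then $\|m\|_{W^{2,1}_p(Q_{1/2})}\le C(\rho,M,p,\gamma)$.
\end{proposition}

\begin{proof}
Fix a point of $\overline{Q_1}$ and translate it to the origin. For $r\le1$ let
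\[
E(r)=r^{-3}\int_{Q_r}|\nabla m|^2\dd x\dd t,\qquad G(r)=E(r)+r.
\]
All constants below depend only on $\rho,M,p,\gamma$.

\emph{Step 1: local energy inequality.} Write the equation as $\A(m)^{-1}(\partial_tm-f)=\Delta_gm$. The matrix $\A(m)^{-1}$ is bounded and uniformly positive. Test with $\zeta^2\partial_tm$, using the volume element of $g$ and a cut-off $\zeta$ which vanishes near the parabolic boundary of $Q_{2r}$. This controls $\partial_tm$ and the energy on time slices. The equation and interior elliptic regularity then control $D^2m$. Since $\int_{Q_{2r}}|f|^2\le Cr^3$, we get, for $r\le1/2$,
\begin{equation}\label{equ:local energy}
\sup_{-r^2<t<0}\frac1r\int_{B_r}|\nabla m|^2+\frac1r\int_{Q_r}\bigl(|\partial_tm|^2+|D^2m|^2\bigr)\le C\bigl(E(2r)+r^2\bigr).
\end{equation}

\emph{Step 2: a scale of small energy.} Let $w=\int_1^v\beta(s)^{-1}\dd s$. This is a bounded function, and an increasing bi-Lipschitz function of $v$. Identity \eqref{equ:scalar} holds for the metric $g$ and gives
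\begin{equation}\label{equ:w}
\partial_tw-\Delta_gv=2|\nabla m|_g^2+\tilde f,\qquad\Delta_gv=\operatorname{div}_g\bigl(\beta(v)\nabla_gw\bigr),\qquad|\tilde f|\le C|f|.
\end{equation}
Test with the cut-off of Step~1 and move all derivatives on the left onto it. This shows that $E(r)\le C$ for $r\le1/2$.

Now let $r\le1/4$ and $\epsilon\in(0,1/2)$. By \eqref{equ:local energy}, the slab $(-3\epsilon^2r^2,0)\times B_r$ contributes at most $C\epsilon^2$ to $E(r)$. To treat the rest of $Q_r$, set $I(r)=\essinf_{Q_r}w$ and $Z=w-I(4r)$. On $Q_{4r}$ we have
\[
0\le v-\essinf_{Q_{4r}}v\le CZ.
\]
Test \eqref{equ:w} with a cut-off which equals one on $(-r^2,-3\epsilon^2r^2)\times B_r$ and is supported in $Q^-=(-4r^2,-2\epsilon^2r^2)\times B_{2r}$. Constants may be subtracted from $w$ and $v$, so
\[
E(r)\le C\epsilon^2+C_\epsilon\Bigl(r^{-5}\int_{Q^-}Z+r\Bigr).
\]
By \eqref{equ:w}, $Z$ is a non-negative supersolution in $Q_{4r}$ of a scalar uniformly parabolic equation with source $\tilde f$. The weak Harnack inequality \eqref{equ:Harnack} gives
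\[
G(r)\le C\epsilon^2+C_\epsilon\bigl(I(\epsilon r)-I(4r)+r\bigr).
\]
For $r_j=\frac14(\epsilon/4)^j$ we have $\epsilon r_j=4r_{j+1}$, so the differences telescope. Therefore
\[
\min_{0\le j<N}G(r_j)\le C\epsilon^2+C_\epsilon/N.
\]
Hence for each $\eta>0$ there is $r_*(\eta)>0$ such that $G(r)\le\eta$ for some $r\in[r_*(\eta),1/4]$.

\emph{Step 3: decay below that scale.} Consider the constant-coefficient systems $\partial_tu=\A(\xi)\Delta_{g_0}u$ with $|\xi|\le\rho$ and $M^{-1}I\le g_0\le MI$. By interior estimates, we can fix $\vartheta\in(0,1/4)$ such that their solutions satisfy
\begin{equation}\label{equ:linear decay}
\vartheta^{-3}\int_{Q_\vartheta}|\nabla u|^2\le\frac18\int_{Q_{1/2}}|\nabla u|^2.
\end{equation}
We claim that there is $\eta>0$ for which $G(r)\le\eta$ implies $G(\vartheta r)\le G(r)/2$.

Otherwise there are $m_j,g_j,f_j$ as in the statement and radii $r_j$ such that $\epsilon_j^2:=G_j(r_j)\to0$ and $E_j(\vartheta r_j)>\epsilon_j^2/4$. Put
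\[
u_j(t,x)=\epsilon_j^{-1}\bigl(m_j(r_j^2t,r_jx)-\xi_j\bigr),
\]
where the constant $\xi_j$ makes the mean of $u_j$ over $Q_{1/2}$ vanish. Since $r_j\le\epsilon_j^2$, estimate \eqref{equ:local energy} bounds $u_j$ in $W^{2,1}_2(Q_{1/2})$. Along a subsequence, $u_j\rightharpoonup u$ in that space, $\nabla u_j\to\nabla u$ in $L^2$, and the rescaled $m_j$ converge almost everywhere to a constant $\xi$. The rescaled metrics converge in $W^{1,\infty}$ to a constant $g_0$. The source in the equation for $u_j$ has $L^2$ norm $O(r_j/\epsilon_j)$, which tends to zero. Thus $\partial_tu=\A(\xi)\Delta_{g_0}u$, while
\[
\int_{Q_{1/2}}|\nabla u|^2\le1,\qquad\vartheta^{-3}\int_{Q_\vartheta}|\nabla u|^2\ge\frac14.
\]
This contradicts \eqref{equ:linear decay} and proves the claim.

\emph{Step 4: conclusion.} By Steps~2 and~3, there is $\mu\in(0,1/2)$ such that $G(r)\le Cr^{2\mu}$ for $r\le1/2$, uniformly in the centre. The Poincar\'e inequality in $(t,x)$ and \eqref{equ:local energy} give
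\[
\min_{\xi\in\R^3}r^{-5}\int_{Q_r}|m-\xi|^2\le Cr^{2\mu},\qquad r\le1/4.
\]
By Campanato's criterion, $m$ is bounded in $C^{\mu/2,\mu}(\overline{Q_1})$ in the original coordinates. The coefficient $\A(m)$ is thus H\"older continuous, and the linear estimates of Appendix~\ref{sec:appendix} finish the proof.
\end{proof}

\subsection{Regularity up to the boundary}

\begin{proof}[Proof of Theorem~\ref{thm:regularity}(ii)]
In boundary normal coordinates, the Euclidean metric has the form $g'(x',x_3)+\mathrm dx_3^2$ on $\{x_3\ge0\}$. Its even extension in $x_3$ is Lipschitz. Because $\partial_\nu m=0$, the even extension of $m$ lies in $W^{2,1}_2$ at positive times. It solves the equation of Proposition~\ref{prop:local}, with $f$ the even extension of $\mathcal F(m)$.

By (i) and \eqref{equ:F bound}, the proposition applies, after rescaling, at every point of $[\tau,T]\times\overline\D$. Its constants depend on $\tau$ and $p$, but not on $m$. We obtain $W^{2,1}_p$ bounds for every finite $p$ on subintervals of $[\tau,T]$ of length at most one. In particular, $m$ and $\nabla m$ are H\"older continuous.

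The usual bootstrap now applies. For $p>5$ the spaces $W^{2k,k}_p$, $k\ge1$, are algebras, and $\K$ is bounded on them. Hence $m\in W^{2k,k}_p$ implies $\A(m),\mathcal F(m)\in W^{2k,k}_p$. Linear regularity for the Neumann problem then gives $m\in W^{2k+2,k+1}_p$ from any later time on. Induction on $k$ proves (ii).
\end{proof}

For $x_0\in\overline\D$, let $\mathcal W_r(x_0)=(r^2,4r^2)\times(B_r(x_0)\cap\D)$.

\begin{corollary}\label{cor:separated}
If $m_0$ is separated, then every weak solution belongs to $W^{2,1}_2((0,T)\times\D)\cap C([0,T];H^1)$ and satisfies \eqref{equ:energy} for $0\le s\le t\le T$. Moreover, for small $r$ and all $x_0\in\overline\D$,
\begin{equation}\label{equ:L5}
\|\Delta m\|_{L^5(\mathcal W_r(x_0))}\le Cr^{-1}.
\end{equation}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:regularity}(i), $|m|\le\rho<1$ on $[0,T]$. Thus $\Delta m=\A(m)^{-1}(\partial_tm-\mathcal F(m))$ is square integrable down to $t=0$. This gives the stated regularity, and \eqref{equ:energy} extends to $s=0$ by continuity. For \eqref{equ:L5}, cover $\mathcal W_r(x_0)$ by a bounded number of cylinders whose radius is a small fixed multiple of $r$, and apply Proposition~\ref{prop:local} to each after rescaling.
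\end{proof}

\begin{remark}\label{rem:reduced}
Proposition~\ref{prop:local} uses only that $\A$ is smooth and uniformly positive on $\{|\xi|\le\rho\}$, and that $\A(\xi)^\top\xi=\beta(1-|\xi|^2)\xi$. For \eqref{equ:reduced}, these properties hold for every finite $\rho$, with $\beta\equiv\kappa_1$. Bounded $W^{2,1}_2$ solutions of its Neumann problem are therefore smooth for $t>0$, with bounds which depend on the solution only through $\sup|m|$. By the maximum principle for $|m|^2$, the norm $\|m(t)\|_{L^\infty}$ does not increase. Hence local strong solutions of \eqref{equ:reduced} in smooth bounded three-dimensional domains are global.
\end{remark}

\section{Uniqueness and global strong solutions}

Solutions are smooth at positive times, so two of them can only branch at $t=0$. The next theorem excludes this in two situations.

\begin{theorem}\label{thm:uniqueness}\leavevmode
\begin{enumerate}[(i)]
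\item If $m_0\in W^{1,3}(\D)$ is separated, then the weak solution is unique on every interval $[0,T]$.
\item If $m_0\in H^3_n$ and $|m_0|\le1$, then there is exactly one weak solution in $C([0,T];H^1)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:global}
In Theorem~\ref{thm:known}(ii), one always has $T_{\max}=\infty$.
\end{corollary}

\begin{proof}
Since $H^s\subset W^{1,3}$, the strong solution agrees on $[0,T_{\max})$ with the global weak solution. If $T_{\max}$ were finite, Theorem~\ref{thm:regularity} would show that the latter is a smooth, separated continuation beyond $T_{\max}$.
\end{proof}

\subsection{The difference of two solutions}

As in \cite[Theorem~4.1]{Soe26}, we compare solutions in $H^1$.

\begin{lemma}\label{lem:difference}
Let $m,\tilde m$ be weak solutions, let $e=m-\tilde m$, and suppose that $0<\kappa(t)\le2q(|m(t)|)$ in $\D$. Then, for $t>0$,
\begin{equation}\label{equ:difference}
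\ddt\|e\|_{H^1}^2+c\bigl(\|\partial_te\|^2+\kappa\|\Delta e\|^2\bigr)\le C\|e\|^2+\frac C\kappa\bigl\||e||H(\tilde m)|\bigr\|^2.
\end{equation}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{equ:e}
\partial_te=\A(m)(\Delta e+\K e)-2\theta e+R,\qquad R=\bigl(\A(m)-\A(\tilde m)\bigr)H(\tilde m).
\end{equation}
Let $D=\inpro{\M(m)\Delta e}{\Delta e}\ge\kappa\|\Delta e\|^2$. Testing with $-\Delta e$ and using \eqref{equ:A bounds} gives
\[
\frac12\ddt\|\nabla e\|^2+D\le\bigl(C\|e\|+\kappa^{-1/2}\|R\|\bigr)D^{1/2}.
\]
Also, $\|\partial_te\|^2\le C(D+\|e\|^2+\|R\|^2)$ and $\ddt\|e\|^2\le2\|e\|\|\partial_te\|$. Since $|R|\le C|e||H(\tilde m)|$, Young's inequality gives the result.
\end{proof}

On $[\tau,T]$ with $\tau>0$, we may take $\kappa$ constant, and $H(\tilde m)$ is bounded. By Gronwall's lemma, it therefore suffices to prove uniqueness on a short initial interval. There we use Hardy's inequality: if $e(0)=0$, then
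\begin{equation}\label{equ:Hardy}
\int_0^t\frac{\|e(s)\|^2}{s^2}\dd s\le4\int_0^t\|\partial_te\|^2\dd s.
\end{equation}

\subsection{Separated data in the critical space}

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}(i)]
Let $m,\tilde m$ have datum $m_0$. Corollary~\ref{cor:separated} applies to both, and $\kappa$ can be taken constant. Below, $o(1)$ denotes a quantity which tends to zero with $r$, uniformly in $x_0\in\overline\D$.

Let $\zeta=e^{-|x-x_0|/r}$. Testing $\A(\tilde m)^{-1}(\partial_t\tilde m-\mathcal F(\tilde m))=\Delta\tilde m$ with $\zeta^2\partial_t\tilde m$ gives
\[
\ddt\|\zeta\nabla\tilde m\|^2+c\|\zeta\partial_t\tilde m\|^2\le Cr^{-2}\|\zeta\nabla\tilde m\|^2+C.
\]
For every $N$, H\"older's inequality yields
\[
\|\zeta\nabla m_0\|^2\le Cr\|\nabla m_0\|_{L^3(\{|\nabla m_0|>N\})}^2+CN^2r^3,
\]
so that $\|\zeta\nabla m_0\|^2=o(1)r$. By Gronwall's lemma on $(0,4r^2)$ and the equation, $\|\Delta\tilde m\|_{L^2(\mathcal W)}=o(1)r^{1/2}$, where $\mathcal W=\mathcal W_r(x_0)$. Interpolation with \eqref{equ:L5} gives
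\[
\|\Delta\tilde m\|_{L^4(\mathcal W)}=o(1)r^{-3/4}.
\]
The Sobolev embedding $H^1\subset L^4$ in the four variables $(t,x)$, applied after parabolic rescaling, now shows that
\[
\int_{\mathcal W}|e|^2|\Delta\tilde m|^2\le o(1)r^{-3/2}\|e\|_{L^4(\mathcal W)}^2\le o(1)\int_{\mathcal W}\Bigl(\frac{|e|^2}{t^2}+\frac{|\nabla e|^2}t+|\partial_te|^2\Bigr).
\]

Cover $(0,t)\times\D$, with bounded overlap, by such sets with $r=2^{-k}\sqrt t$, $k\ge1$. Using $s^{-1}\|\nabla e\|^2\le s^{-2}\|e\|^2+\|\Delta e\|^2$ and \eqref{equ:Hardy}, we obtain
\[
\int_0^t\bigl\||e||\Delta\tilde m|\bigr\|^2\dd s\le\epsilon(t)\int_0^t\bigl(\|\partial_te\|^2+\|\Delta e\|^2\bigr)\dd s,\qquad\lim_{t\downarrow0}\epsilon(t)=0.
\]
Furthermore, $\||e||\K\tilde m|\|\le\|e\|_{L^6}\|\K\tilde m\|_{L^3}\le C\|e\|_{H^1}$. For small $t$, integration of \eqref{equ:difference} thus gives $\|e(t)\|_{H^1}^2\le C\int_0^t\|e\|_{H^1}^2\dd s$. Hence $e=0$.
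\end{proof}

\subsection{Saturated data}

Here the ellipticity constant is only of order $t$. The linear rate in Theorem~\ref{thm:regularity}(i) is enough both to construct a regular solution and to compare it with any other.

\begin{proposition}\label{prop:H3}
If $m_0\in H^3_n$ and $|m_0|\le1$, then for some $T_0>0$ there is a weak solution in $L^\infty(0,T_0;H^3)\cap C([0,T_0];H^2)$.
\end{proposition}

\begin{proof}
Suppose first that $m_0$ is separated. Let $m$ be the weak solution, and write $H=H(m)$, $\A=\A(m)$, and $\M=\M(m)$. Let $\mathcal P$ denote any quantity of the form $C(1+\|H\|_{H^1})^N$ with $C,N$ independent of $m_0$. Elliptic regularity gives $\|m\|_{H^3}+\|\A\|_{H^3}+\|\M\|_{H^3}\le\mathcal P$.

\emph{Step 1: a differential inequality.} Let $t\in(0,1]$ and $D=\inpro{\M\Delta H}{\Delta H}$. Since $0=\partial_\nu\partial_tm=\A\partial_\nu H$, we have $\partial_\nu H=0$. Theorem~\ref{thm:regularity}(i) gives $\|\Delta H\|^2\le CD/t$. By the Agmon and Gagliardo--Nirenberg inequalities,
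\begin{equation}\label{equ:Agmon}
\|H\|_{L^\infty}+\|\nabla H\|_{L^3}\le C\|H\|_{H^1}^{1/2}\|H\|_{H^2}^{1/2}\le\mathcal P\bigl(1+(D/t)^{1/4}\bigr).
\end{equation}
The field solves $\partial_tH=(\Delta+\K)(\A H)-2\theta H$, and $\|\A H\|_{H^1}\le\mathcal P$. Testing with $H-\Delta H$ yields
\[
\frac12\ddt\|H\|_{H^1}^2+D\le\mathcal P+|I_1|+2|I_2|+2|\gamma||I_3|,
\]
where, with summation over repeated indices,
\[
I_1=\inpro{(\Delta\A)H}{\Delta H},\quad I_2=\inpro{(\partial_i\M)\partial_iH}{\Delta H},\quad I_3=\inpro{\partial_im\times\partial_iH}{\Delta H}.
\]

One integration by parts gives $|I_1|\le\mathcal P(\|H\|_{L^\infty}+\|\nabla H\|_{L^3})$. Since $\M$ is symmetric and $\partial_\nu\M=0$, two integrations by parts give
\[
I_2=-\inpro{(\partial_i\partial_j\M)\partial_iH}{\partial_jH}+\tfrac12\inpro{(\Delta\M)\partial_jH}{\partial_jH},
\]
so $|I_2|\le\mathcal P\|\nabla H\|_{L^3}$.

By \eqref{equ:A bounds}, replacing $\Delta H$ in $I_3$ by $(m\cdot\Delta H)m$ causes an error of at most $\mathcal PD^{1/2}$. What remains equals
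\[
-\inpro{Y}{\Delta H}=\inpro{\nabla Y}{\nabla H},\qquad Y=\bigl(\partial_im\cdot(m\times\partial_iH)\bigr)m.
\]
Write $m\times\partial_iH=\partial_i(m\times H)-\partial_im\times H$. The function $m\times H$ satisfies the Neumann condition, so
\[
\|Y\|_{H^1}\le\mathcal P\bigl(1+\|m\times H\|_{H^2}\bigr)\le\mathcal P\bigl(1+\|m\times\Delta H\|\bigr)\le\mathcal P\bigl(1+D^{1/2}\bigr).
\]
Combining these bounds with \eqref{equ:Agmon} and Young's inequality, we arrive at
\begin{equation}\label{equ:H3}
\ddt\|H\|_{H^1}^2\le t^{-1/3}\mathcal P.
\end{equation}

\emph{Step 2: continuity at $t=0$.} In this step $t$ and $h$ are small, and constants may depend on the separated datum. By Theorems~\ref{thm:known}(ii) and~\ref{thm:uniqueness}(i), $m$ is continuous in $H^2$ up to $t=0$. We have $\||e||H|\|^2\le C\|e\|_{H^1}\|e\|_{H^2}$, so Lemma~\ref{lem:difference} gives
\[
\|m(t+h)-m(t)\|_{H^1}\le e^{Ct}\|m(h)-m_0\|_{H^1}.
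\]
The function $e=m-m_0$ solves \eqref{equ:e} with $\tilde m=m_0$ and with the additional source $w_0=\A(m_0)H(m_0)-2\theta m_0\in H^1$. Testing with $e-\Delta e$ gives
\[
\ddt\|e\|_{H^1}^2\le C\|e\|_{H^1}^2+2\|w_0\|_{H^1}\|e\|_{H^1},
\]
and so $\|m(h)-m_0\|_{H^1}\le he^{Ch}\|w_0\|_{H^1}$. Letting $h\to0$, we find $\|\partial_tm(t)\|_{H^1}\le e^{Ct}\|w_0\|_{H^1}$. Since $\partial_tm(t)\to w_0$ in $L^2$ as $t\downarrow0$, this bound makes the convergence strong in $H^1$. It follows that $H=\A^{-1}(\partial_tm+2\theta m)$ tends to $H(m_0)$ in $H^1$.

\emph{Step 3: passage to the limit.} By Step~2 and \eqref{equ:H3}, $m$ is bounded in $L^\infty(0,T_0;H^3)$. Both $T_0\le1$ and the bound depend on $m_0$ only through an upper bound for $\|m_0\|_{H^3}$. For general $m_0$, apply this to the data $(1-1/j)m_0$. The time derivatives of the solutions are bounded in $L^\infty(0,T_0;L^2)$, so a subsequence converges in $C([0,T_0];H^2)$. The limit solves \eqref{equ:main} and satisfies $1-|m|^2\ge c_0t$. It is therefore a weak solution.
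\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}(ii)]
Existence is Theorem~\ref{thm:known}(i). Let $m\in C([0,T];H^1)$ be a weak solution, and let $\tilde m$ be given by Proposition~\ref{prop:H3}. For small $t$ we may take $\kappa=ct$ in \eqref{equ:difference}. Since $H(\tilde m)$ is bounded in $L^6$, for every $\epsilon>0$ we have
\[
\frac1t\bigl\||e||H(\tilde m)|\bigr\|^2\le\frac Ct\|e\|_{L^3}^2\le\frac Ct\|e\|\|e\|_{H^1}\le\epsilon\frac{\|e\|^2}{t^2}+C_\epsilon\|e\|_{H^1}^2.
\]
Integrate \eqref{equ:difference}, using that $e(t)\to0$ in $H^1$ as $t\downarrow0$. For small $\epsilon$, the first term on the right is absorbed by \eqref{equ:Hardy}. Gronwall's lemma gives $m=\tilde m$ near $t=0$, which proves uniqueness.
\end{proof}

\section{Non-uniqueness below the critical space}

After a translation we may assume $0\in\D$. The following theorem shows that the exponent in Theorem~\ref{thm:uniqueness}(i) cannot be lowered.

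\begin{theorem}\label{thm:nonuniqueness}
For every $\D$ and all values of the parameters, there are $\rho\in(0,1)$, $j\in\mathbb N$, and $\chi\in C_c^\infty(\D;[0,1])$ such that the datum
\begin{equation}\label{equ:datum}
m_0(x)=\rho\,\chi(x)\tanh\Bigl(\frac{jx_1}{|x|}\Bigr)e_3
\end{equation}
admits a continuum of distinct global weak solutions. Each of them is smooth for $t>0$, is uniformly separated from saturation, belongs to $C([0,\infty);H^1)$, and satisfies \eqref{equ:energy} for all $0\le s\le t$.
\end{theorem}

The datum satisfies $|D^km_0|\le C_k|x|^{-k}$. It therefore lies in $W^{1,p}$ for $p<3$ and in $W^{2,p}$ for $p<3/2$, hence in $H^s$ for $s<3/2$.

At small scales, \eqref{equ:main} is governed by $\partial_tU=\A(U)\Delta U$. Introduce the following smooth functions on $[-1,1]$:
\[
a_\parallel(s)=2q(|s|),\qquad a_\perp(s)=1-q(|s|)+i\gamma s,\qquad d(s)=\frac{a_\perp(s)-a_\parallel(s)}s.
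\]
Note that $\re a_\perp\ge2/3$ and $d(1)=a_\perp(1)=1+i\gamma$. A collinear field $U=fe_3$ solves $\partial_tU=\A(U)\Delta U$ exactly when
\begin{equation}\label{equ:collinear}
\partial_tf=a_\parallel(f)\Delta f.
\end{equation}
The linearisation at $U$ is
\begin{equation}\label{equ:P}
P_Uu=\partial_tu-\A(U)\Delta u-D\A(U)[u]\Delta U.
\end{equation}
For $u\perp e_3$ we compute
\[
\A(fe_3)u=(1-q)u+\gamma fe_3\times u,\qquad D\A(fe_3)[u]e_3=\frac{3q-1}fu-\gamma e_3\times u,
\]
where $q=q(|f|)$. In terms of $\psi=u_1+iu_2$, the equation $P_Uu=0$ for transverse fields therefore reads
\begin{equation}\label{equ:transverse}
\partial_t\psi=a_\perp(f)\Delta\psi-d(f)(\Delta f)\psi.
\end{equation}

\subsection{An unstable planar wall}

For $\varepsilon\in(0,1]$, put $\eta=x_1/\sqrt{2\varepsilon t}$. The functions $f=F(\eta)$ and $\psi=t^{\Lambda/(2\varepsilon)}\Psi(\eta)$ solve \eqref{equ:collinear} and \eqref{equ:transverse} if
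\begin{align}
a_\parallel(F)F''+\varepsilon\eta F'&=0,\label{equ:profile}\\
a_\perp(F)\Psi''+\varepsilon\eta\Psi'-d(F)F''\Psi&=\Lambda\Psi.\label{equ:eigen}
\end{align}

\begin{lemma}\label{lem:wall}
The solution $F$ of \eqref{equ:profile} with $F(0)=0$ and $F'(0)=1$ is global, odd, and increasing. It is concave on $(0,\infty)$, and $F(\infty)<1$. As $\varepsilon\to0$, we have $F\to F_0:=\min\{\eta,1\}$ uniformly on $[0,\infty)$, $F'(2)\to0$, and $-F''\rightharpoonup\delta_1$ as measures on $[0,\infty)$.
\end{lemma}

\begin{proof}
Oddness follows from uniqueness. For $\eta\ge0$, as long as $F<1$,
\[
F'(\eta)=\exp\Bigl(-\varepsilon\int_0^\eta\frac{s\dd s}{a_\parallel(F(s))}\Bigr)\in(0,1].
\]
So $F$ is increasing and concave, and $F(\eta)\le\eta$. Integrating $F'/a_\parallel(F)=-F''/(\varepsilon\eta)$ from $1/2$ gives
\[
\int_{F(1/2)}^{F(\eta)}\frac{\mathrm ds}{a_\parallel(s)}\le\frac2\varepsilon.
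\]
Since $1/a_\parallel$ is not integrable at $1$, the solution is global and $F(\infty)<1$.

On $[0,\eta_0]$ with $\eta_0<1$ we have $a_\parallel(F)\ge a_\parallel(\eta_0)$, so $F'\to1$ uniformly there. As $F$ is increasing and less than $1$, this gives $F\to F_0$ uniformly. The remaining limits follow from concavity.
\end{proof}

\begin{proposition}\label{prop:eigen}
There is $\Lambda_1>0$ with the following property. For all sufficiently small $\varepsilon$, equation \eqref{equ:eigen} has a non-zero solution on $\R$ for some real $\Lambda\ge\Lambda_1$, such that $e^{N|\eta|}\Psi\in H^1(\R)$ for every $N$.
\end{proposition}

\begin{proof}
Equation \eqref{equ:eigen} with real $\Lambda$ is invariant under $\Psi(\eta)\mapsto\overline{\Psi(-\eta)}$. It suffices to find a decaying solution on $[0,\infty)$ for which
\[
J(\Psi):=\re\bigl(\overline{\Psi(0)}\Psi'(0)\bigr)=0.
\]
Indeed, after multiplication by a phase, $\Psi(0)$ is then real and $\Psi'(0)$ is imaginary. The extension $\Psi(-\eta)=\overline{\Psi(\eta)}$ is therefore a solution on $\R$.

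\emph{Step 1: the limit problem.} For $\Lambda>0$, consider
\begin{equation}\label{equ:limit}
\Psi_0''+\Psi_0(1)\delta_1=\frac\Lambda{a_\perp(F_0)}\Psi_0,\qquad\Psi_0\in H^1(0,\infty).
\end{equation}
Its solutions are the multiples of the one which equals $e^{-k(\eta-1)}$ for $\eta\ge1$, where $k=\sqrt{\Lambda/(1+i\gamma)}$ and $\re k>0$. For this solution, $\Psi_0'(1-)=1-k$. As $\Lambda\to0$, it follows that $\Psi_0(0)=k+O(\Lambda)$ and $\Psi_0'(0)=1-k+O(\Lambda)$. Hence
\[
J(\Psi_0)=\re k+O(\Lambda)>0\qquad\text{for small }\Lambda.
\]
On the other hand, testing \eqref{equ:limit} with $\overline{\Psi_0}$ gives
\[
-J(\Psi_0)=\|\Psi_0'\|^2+\Lambda\int_0^\infty\re\frac1{a_\perp(F_0)}|\Psi_0|^2\dd\eta-|\Psi_0(1)|^2.
\]
This is positive for large $\Lambda$, because $|\Psi_0(1)|^2\le\|\Psi_0'\|^2+\|\Psi_0\|^2$. Fix $0<\Lambda_1<\Lambda_2$ such that $J(\Psi_0)$ is positive at $\Lambda_1$ and negative at $\Lambda_2$.

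\emph{Step 2: uniform estimates.} For $L>4$ and $\Lambda\in[\Lambda_1,\Lambda_2]$, let $\Psi$ solve \eqref{equ:eigen} on $[0,L]$ with
\[
\Psi(L)=0,\qquad|\Psi(0)|^2+|\Psi'(0)|^2=1.
\]
This solution is unique up to a phase, and $J(\Psi)$ is a continuous function of $\Lambda$. Since $\int_0^\infty|F''|=1$, Gronwall's lemma gives
\begin{equation}\label{equ:ODE local}
|\Psi(\eta)|+|\Psi'(\eta)|\le C_R\qquad\text{for }0\le\eta\le\min\{R,L\},
\end{equation}
uniformly in $\varepsilon$, $L$, and $\Lambda$.

Let $\omega$ be smooth and non-decreasing, with $\omega=0$ on $[0,2]$, and put $\Phi=\omega\Psi$. Test \eqref{equ:eigen} with $\omega^2\overline\Psi$ and take real parts. We use $\re a_\perp\ge2/3$ and the identity
\[
\Psi'(\omega^2\overline\Psi)'=(\Phi'-\omega'\Psi)(\overline{\Phi'}+\omega'\overline\Psi).
\]
On $[2,\infty)$ we also have $|(a_\perp(F))'|\le CF'(2)$ and $\int_2^\infty|F''|=F'(2)$. With norms taken on $(0,L)$, the result is
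\[
\frac12\|\Phi'\|^2+\Lambda\|\Phi\|^2+\varepsilon\int_0^L\eta\omega\omega'|\Psi|^2\dd\eta\le C\|\omega'\Psi\|^2+CF'(2)\|\Phi\|_{H^1}^2.
\]
For small $\varepsilon$ the last term can be absorbed, by Lemma~\ref{lem:wall}.

Choosing $\omega=1$ on $[3,\infty)$ and using \eqref{equ:ODE local}, we bound $\Psi$ in $H^1(0,L)$ uniformly. If instead $\omega=e^{N\eta}$ on $[3,\infty)$, then $\varepsilon\eta\omega\omega'\ge C(\omega')^2$ for $\eta\ge\max\{3,CN/\varepsilon\}$. In that case \eqref{equ:ODE local} gives
\begin{equation}\label{equ:ODE decay}
\|e^{N\eta}\Psi\|_{H^1(0,L)}\le C_{\varepsilon,N}.
\end{equation}

\emph{Step 3: shooting.} Fix $\Lambda\in\{\Lambda_1,\Lambda_2\}$, and let $\varepsilon\to0$ and $L\to\infty$ along any sequence. A subsequence of the functions $\Psi$ converges locally uniformly, and in $C^1[0,1/2]$, to a non-zero element of $H^1(0,\infty)$. By Lemma~\ref{lem:wall} and $d(1)=a_\perp(1)$, the limit solves \eqref{equ:limit}.

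Thus, for all small $\varepsilon$ and all large $L$, $J(\Psi)$ is positive at $\Lambda_1$ and negative at $\Lambda_2$. It vanishes at some $\Lambda_L$ in between. Now fix $\varepsilon$, and let $L\to\infty$ along a sequence for which $\Lambda_L$ and the Cauchy data at $0$ converge. The limit is a non-zero solution with $J(\Psi)=0$, and \eqref{equ:ODE decay} gives its decay.
\end{proof}

From now on, $\varepsilon$ is fixed so small that
\[
\lambda:=\Lambda/(2\varepsilon)>1.
\]
We set $\rho=F(\infty)$ and $f^\infty(t,x)=F(x_1/\sqrt{2\varepsilon t})$.

\subsection{From a jump to a point singularity}

The datum $\rho\operatorname{sign}x_1$ of $f^\infty$ is not locally in $H^1$. We smooth it in the angular variable and show that the instability survives.

Let $f^j$ solve \eqref{equ:collinear} on $\R^3$ with datum $\rho\tanh(jx_1/|x|)$. In the variable $w=\int_0^f\mathrm ds/a_\parallel(s)$, this is the scalar equation $\partial_tw=\operatorname{div}(a_\parallel(f)\nabla w)$, which is uniformly parabolic for $|f|\le\rho$. Classical theory \cite[Chapter~V]{LSU}, applied to mollified data, gives a solution with $|f^j|\le\rho$ which is smooth on $[0,\infty)\times\R^3$ away from $(0,0)$. Its derivatives on $[1,4]\times\R^3$ are bounded uniformly in $j$.

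Two solutions with values in $[-\rho,\rho]$ satisfy Kato's inequality $\partial_t|w-\tilde w|\le\Delta|f-\tilde f|$. With $\langle x\rangle=(1+|x|^2)^{1/2}$, this implies
\[
\int_{\R^3}|w-\tilde w|(t)\,e^{-\langle x\rangle}\dd x\le e^{Ct}\int_{\R^3}|w-\tilde w|(0)\,e^{-\langle x\rangle}\dd x.
\]
Therefore $f^j\to f^\infty$ in $C^\infty_{\mathrm{loc}}([1,4]\times\R^3)$. The same estimate gives uniqueness, so $f^j(r^2t,rx)=f^j(t,x)$ for all $r>0$. Smoothness on the compact set $\{t\ge0,\ t+|x|^2=1\}$ then yields
\begin{equation}\label{equ:profile decay}
|\nabla f^j|^2+|D^2f^j|+|\partial_tf^j|\le\frac{C_j}{t+|x|^2}.
\end{equation}

Let $\varphi(x)=\sum_i\langle x_i\rangle$ and $Y=e^{-\varphi}L^2(\R^3;\mathbb C)$. For $j\in\mathbb N\cup\{\infty\}$ define $S_j\phi=\psi(4,2\,\cdot)$, where $\psi$ solves \eqref{equ:transverse} with $f=f^j$ and $\psi(1)=\phi$.

\begin{proposition}\label{prop:unstable}
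For all large finite $j$, the operator $S_j$ on $Y$ has an eigenvalue of modulus greater than one.
\end{proposition}

\begin{proof}
The function $e^\varphi\psi$ solves an equation with the same principal part as \eqref{equ:transverse} and with bounded lower-order coefficients. The standard energy estimates give
\[
\|e^\varphi\psi\|_{L^2(1,4;H^1)}+\|e^\varphi\psi(4)\|_{H^1}\le C\|\phi\|_Y,
\]
uniformly in $j$. Since $\varphi(2x)-\varphi(x)\to\infty$ as $|x|\to\infty$, all the $S_j$ map the unit ball of $Y$ into one compact subset of $Y$.

If $\phi_j\rightharpoonup\phi$ in $Y$, we may pass to the limit in the weak form of \eqref{equ:transverse} to find $S_j\phi_j\rightharpoonup S_\infty\phi$. By compactness, both $S_j\phi_j$ and $S_\infty\phi_j$ converge strongly to $S_\infty\phi$. The same is true along any subsequence, so $S_j\to S_\infty$ in operator norm. Isolated eigenvalues persist under such perturbations. It therefore suffices to show that $4^{\lambda-1}>1$ is an eigenvalue of the compact operator $S_\infty$.

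Let $S'$ be the corresponding one-dimensional operator on $Y'=e^{-\langle x_1\rangle}L^2(\R;\mathbb C)$. It is compact by the same argument, and it has the eigenvalue $4^\lambda$ by Proposition~\ref{prop:eigen}. The map $\mathcal I\phi=\iint\phi\dd x_2\dd x_3$ is bounded from $Y$ onto $Y'$. Since $f^\infty$ does not depend on $(x_2,x_3)$, we have
\[
\mathcal IS_\infty=\tfrac14S'\mathcal I.
\]
If $4^{\lambda-1}-S_\infty$ were surjective, then so would be $4^\lambda-S'$, contrary to the Fredholm alternative. Hence $4^{\lambda-1}$ is an eigenvalue of $S_\infty$.
\end{proof}

\subsection{The linearised problem}

Fix such a $j$ and put $U=f^je_3$. On $L^2(\R^3;\R^3)$ define $S\phi=u(4,2\,\cdot)$, where $P_Uu=0$ and $u(1)=\phi$. By Proposition~\ref{prop:unstable}, the spectral radius of $S$ exceeds one.

By \eqref{equ:profile decay}, solutions of $P_Uu=0$ on $[1,4]$ satisfy
\[
\ddt\|u\|^2+c\|\nabla u\|^2\le C\int_{\R^3}\frac{|u|^2}{1+|x|^2}\dd x.
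\]
If $\phi_n\rightharpoonup0$ and $\|\phi_n\|\le1$, the time integral of the right-hand side tends to zero, by the Aubin--Lions lemma. Thus $\limsup\|S\phi_n\|\le2^{-3/2}$, which bounds the essential norm of $S$ by $2^{-3/2}$. The spectrum of $S$ outside the closed unit disc is therefore a finite, non-empty set of eigenvalues of finite multiplicity.

Let $\Pi_+$ be the associated real spectral projection, and let $\Pi_-=I-\Pi_+$. We can fix $\sigma\in(0,1/4)$ and $1<\mu_-<2^\sigma<\mu_+$ such that
\begin{equation}\label{equ:dichotomy}
\|S^n\Pi_-\|\le C\mu_-^n,\qquad\|S^{-n}\Pi_+\|\le C\mu_+^{-n},\qquad n\ge0.
\end{equation}
Negative powers are taken on the range of $\Pi_+$.

Choose $\ell>0$ with $\overline{B_{5\ell}}\subset\D$. For $i=1,\dots,4$, let $\chi_i\in C_c^\infty(B_{(i+1)\ell};[0,1])$ equal one on $B_{i\ell}$. Our approximate solution is
\[
\bar m=\chi_4U.
\]
Its datum is \eqref{equ:datum} with $\chi=\chi_4$.

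Let $r_k=2^{-k}$ and $T=4r_{k_0}^2$, where $k_0\ge1$ will be large. In what follows, constants do not depend on $k_0$. Let $\Omega$ be $\R^3$ or $\D$. For $u$ defined on $(0,T)\times\Omega$, write $u^{(k)}(t,x)=u(r_k^2t,r_kx)$, and let $\Omega_k=(1,4)\times r_k^{-1}\Omega$. Define Banach spaces $\E(\Omega)$ and $\F(\Omega)$ by the norms
\[
\|u\|_\E=\sup_{k\ge k_0}r_k^{-\sigma}\|u^{(k)}\|_{(W^{2,1}_2\cap W^{2,1}_3)(\Omega_k)},\qquad\|g\|_\F=\sup_{k\ge k_0}r_k^{2-\sigma}\|g^{(k)}\|_{(L^2\cap L^3)(\Omega_k)}.
\]
Elements of $\E(\Omega)$ are required to lie in $W^{2,1}_2((\tau,T)\times\Omega)$ for all $\tau>0$, and to satisfy the Neumann condition if $\Omega=\D$. Scaling and the embedding $W^{2,1}_3\subset L^\infty$ give
\begin{gather}
|u(t,x)|\le Ct^{\sigma/2}\|u\|_\E,\qquad\|u/t\|_\F+\|\Delta u\|_\F\le C\|u\|_\E,\label{equ:E1}\\
\|u\|_\F+\|\nabla u\|_\F\le CT^{1/2}\|u\|_\E,\label{equ:E2}\\
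\|g\|_{\F(\D)}\le CT^{1/4-\sigma/2}\|g\|_{L^\infty(0,T;L^3(\D))},\label{equ:E3}\\
\|g\|_{L^2((0,4r_k^2)\times\Omega)}\le Cr_k^{\sigma+1/2}\|g\|_\F.\label{equ:E4}
\end{gather}
In particular, elements of $\E(\Omega)$ belong to $W^{2,1}_2((0,T)\times\Omega)$ and vanish at $t=0$.

Suppose that $u$ solves $P_Uu=g$ on $\R^3$, or the Neumann problem for $\partial_tu-\A(\bar m)\Delta u=g$ on $\D$. By \eqref{equ:profile decay}, the rescaled equations on the time interval $(1/4,4)$ have uniformly bounded coefficients and uniformly Lipschitz principal coefficients. Apply maximal regularity with cut-offs in time, first with exponent $2$ and then, using $W^{2,1}_2\subset L^3$, with exponent $3$. This gives
\begin{equation}\label{equ:gain}
\|u\|_\E\le C\Bigl(\sup_{k\ge k_0}r_k^{-\sigma}\|u^{(k)}\|_{L^2(\Omega_k)}+\|g\|_\F\Bigr).
\end{equation}

\begin{proposition}\label{prop:inverse}
For large $k_0$, the operator $P_{\bar m}\colon\E(\D)\to\F(\D)$, defined as in \eqref{equ:P}, has a non-trivial kernel and a linear right inverse $\mathcal G$ with $\|\mathcal G\|\le C$.
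\end{proposition}

\begin{proof}
\emph{Step 1: the whole space.} Let $g\in\F(\R^3)$. For $k\ge k_0$, set $\xi_k=z(4,2\,\cdot)$, where $P_Uz=r_k^2g^{(k)}$ and $z(1)=0$. For $k<k_0$, set $\xi_k=0$. Then $\|\xi_k\|\le Cr_k^\sigma\|g\|_\F$.

Since $U$ is self-similar, solutions of $P_Uu=g$ on $(0,T)$ correspond, through $\phi_k=u^{(k)}(1)$, to sequences with $\phi_{k-1}=S\phi_k+\xi_k$. One such sequence is given by the Lyapunov--Perron formula
\[
\phi_k=\sum_{n\ge0}S^n\Pi_-\xi_{k+1+n}-\sum_{n\ge1}S^{-n}\Pi_+\xi_{k+1-n}.
\]
By \eqref{equ:dichotomy}, $\|\phi_k\|\le Cr_k^\sigma\|g\|_\F$. The energy estimate and \eqref{equ:gain} now give a right inverse $\mathcal G_1\colon\F(\R^3)\to\E(\R^3)$ of $P_U$, with $\|\mathcal G_1\|\le C$.

Fix $\phi\ne0$ in the range of $\Pi_+$. The sequence $\phi_k=r_{k_0}^\sigma S^{k_0-k}\phi$, $k\ge k_0$, likewise defines a function $Z$ with $P_UZ=0$ and $\|Z\|_\E\le C$. On $(1,4)\times\R^3$, the function $r_{k_0}^{-\sigma}Z^{(k_0)}$ is non-zero and independent of $k_0$. Hence $\|\chi_3Z\|_{\E(\D)}\ge c>0$ for large $k_0$.

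\emph{Step 2: the outer problem.} For $g\in\F(\D)$, consider the Neumann problem
\[
\partial_tu-\A(\bar m)\Delta u=g,\qquad u(0)=0.
\]
Testing with $-\Delta u$ bounds $\Delta u$ and $\partial_tu$ in $L^2((0,t)\times\D)$ by $C\|g\|_{L^2((0,t)\times\D)}$. This needs no continuity of the coefficient. By the method of continuity, there is a unique solution $u=\mathcal G_2g\in W^{2,1}_2$. Estimate \eqref{equ:E4} and integration in time give $\|u^{(k)}\|_{L^2(\Omega_k)}\le Cr_k^\sigma\|g\|_\F$. By \eqref{equ:gain}, $\|\mathcal G_2g\|_\E\le C\|g\|_\F$.

\emph{Step 3: gluing.} Define
\[
\mathcal G_0g=\chi_3\,\mathcal G_1(\chi_2g)+(1-\chi_1)\,\mathcal G_2\bigl((1-\chi_2)g\bigr).
\]
We have $\chi_3\chi_2+(1-\chi_1)(1-\chi_2)=1$. Moreover, $\bar m=U$ on the support of $\chi_3$, and $\Delta\bar m$ is bounded on the support of $1-\chi_1$. Thus $P_{\bar m}\mathcal G_0g-g$ is a combination, with bounded coefficients, of $\mathcal G_1(\chi_2g)$, $\mathcal G_2((1-\chi_2)g)$, and their gradients. By \eqref{equ:E2}, $\|P_{\bar m}\mathcal G_0-I\|\le CT^{1/2}$. For large $k_0$ we may therefore take $\mathcal G=\mathcal G_0(P_{\bar m}\mathcal G_0)^{-1}$.

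In the same way, $\|P_{\bar m}(\chi_3Z)\|_\F\le CT^{1/2}$. Hence $\chi_3Z-\mathcal GP_{\bar m}(\chi_3Z)$ lies in the kernel and is non-zero for large $k_0$.
\end{proof}

\subsection{Construction of the solutions}

\begin{proof}[Proof of Theorem~\ref{thm:nonuniqueness}]
Let $u\in\E(\D)$ with $\|u\|_\E\le2$, and put $m=\bar m+u$. By \eqref{equ:E1}, $|m|\le(1+\rho)/2$ if $T$ is small. Equation \eqref{equ:main} is equivalent to $P_{\bar m}u=\mathcal N(u)$, where
\begin{align*}
\mathcal N(u)={}&\bigl(\A(\bar m)\Delta\bar m-\partial_t\bar m\bigr)+\mathcal F(m)\\
&+\bigl(\A(m)-\A(\bar m)\bigr)\Delta u+\bigl(\A(m)-\A(\bar m)-D\A(\bar m)[u]\bigr)\Delta\bar m.
\end{align*}
The first term vanishes on $B_{4\ell}$ and is bounded elsewhere. The map $m\mapsto\mathcal F(m)$ is bounded and Lipschitz from the unit ball of $L^\infty(\D)$ to $L^3(\D)$. We estimate these two terms by \eqref{equ:E3}. The last two terms are quadratic in $u$, and we estimate them by \eqref{equ:E1} and $|\Delta\bar m|\le C/t$. Since $\sigma<1/4$, we obtain, on the ball of radius $2$,
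\[
\|\mathcal N(u)\|_\F\le CT^{\sigma/2},\qquad\|\mathcal N(u)-\mathcal N(\tilde u)\|_\F\le CT^{\sigma/2}\|u-\tilde u\|_\E.
\]

Choose $\bar Z$ in the kernel of $P_{\bar m}$ with $\|\bar Z\|_\E=1$. If $k_0$ is large, then for every $s\in[0,1]$ the map
\[
u\mapsto s\bar Z+\mathcal G\mathcal N(u)
\]
is a contraction of that ball into itself. Let $u_s$ be its fixed point. Since $s\bar Z=u_s-\mathcal G\mathcal N(u_s)$, different values of $s$ give different fixed points.

By \eqref{equ:profile decay} and
\[
\int_0^T\int_{\R^3}(t+|x|^2)^{-2}\dd x\dd t<\infty,
\]
we have $\bar m\in W^{2,1}_2((0,T)\times\D)$. Hence each $m_s=\bar m+u_s$ is a weak solution on $[0,T]$ with datum \eqref{equ:datum}.

Continue $m_s$ from the separated state $m_s(T)\in H^1$ by Theorem~\ref{thm:known}(i). By Corollary~\ref{cor:separated}, the continuation lies in $W^{2,1}_2$ down to time $T$, so the result is a global weak solution. Its remaining properties follow from Theorem~\ref{thm:regularity} and Corollary~\ref{cor:separated}.
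\end{proof}

\appendix

\section{The nonlinear coefficients and linear estimates}\label{sec:appendix}

\subsection*{Coefficients}
By \cite[Lemmas~A.1 and~A.2]{Soe26} and their proofs, $q$ is smooth and decreasing on $[0,1]$, and extends to an even analytic function near $0$. It satisfies $q(0)=1/3$ and $q(s)\simeq1-s^2$. Consequently, $\M$ is smooth on the closed unit ball. Splitting $z$ into its parts parallel and orthogonal to $\xi$ gives, for $|\xi|\le1$,
\begin{gather}
z\cdot\A(\xi)z=z\cdot\M(\xi)z\ge2q(|\xi|)|z|^2,\qquad\A(\xi)^\top\xi=2q(|\xi|)\xi,\label{equ:A radial}\\
|\A(\xi)z|^2+|\A(\xi)^\top z|^2+|\xi\times z|^2+|z-(\xi\cdot z)\xi|^2\le Cz\cdot\M(\xi)z.\label{equ:A bounds}
\end{gather}

\subsection*{The stray field}
The operator $H_{\mathrm d}$, and hence $\K$, is bounded on $W^{k,p}(\D)$ for all integers $k\ge0$ and all $p\in(1,\infty)$. For $k\le2$ see \cite[Lemma~A.3]{Soe26}. For general $k$ it holds because the symbol $-\xi\otimes\xi/|\xi|^2$ is rational and of order zero, and so has the transmission property~\cite{Gru90}.

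\subsection*{Linear systems}
Let $A(t,x)$ be a bounded, uniformly continuous matrix with $z\cdot Az\ge c|z|^2$, and let $p\in[2,\infty)$. The system $\partial_tu-A\Delta u=f$ is parabolic in the sense of Petrovskii. The Neumann condition is complementing for it, as one sees by even reflection of the half-space problem. On $\R^3$ or a smooth bounded domain, and on a bounded time interval, the problem with zero initial datum thus has a unique solution with
\[
\|u\|_{W^{2,1}_p}\le C\|f\|_{L^p};
\]
see \cite[Chapter~VII]{LSU} and~\cite{DHP07}. Bounded lower-order terms may be added. The constant depends on the domain only through local bounds on its boundary charts, so it is uniform for the domains $r^{-1}\D$ with $r\le1$.

The interior version also holds, and $\Delta$ may be replaced there by $\Delta_g$ with $g$ Lipschitz. A bounded solution $u\in W^{2,1}_2(Q_1)$ with $f\in L^p(Q_1)$ satisfies
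\[
\|u\|_{W^{2,1}_p(Q_{1/2})}\le C\bigl(\|u\|_{L^\infty(Q_1)}+\|f\|_{L^p(Q_1)}\bigr).
\]

\subsection*{The weak Harnack inequality}
Let the scalar function $Z\ge0$ be bounded and satisfy
\[
\partial_tZ-\operatorname{div}(a\nabla Z)+b\cdot\nabla Z\ge f
\]
weakly in $Q_4\subset\R\times\R^3$. Here $a$ and $b$ are bounded and measurable, and $a$ is uniformly elliptic. Then, for $\epsilon\in(0,1/2)$,
\begin{equation}\label{equ:Harnack}
\int_{(-4,-2\epsilon^2)\times B_2}Z\le C_\epsilon\Bigl(\essinf_{Q_\epsilon}Z+\|f\|_{L^5(Q_4)}\Bigr),
\end{equation}
where $C_\epsilon$ depends only on $\epsilon$ and the bounds for $a$ and $b$; see~\cite{Tru68} and \cite[Chapter~VI]{Lie96}.

\end{document}
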